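# The distribution of hyperharmonic integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we determine how often the hyperharmonic number $h_n^{(r)}=\binom{n+r-1}{n}(H_{n+r-1}-H_{r-1})$ is an integer. We prove that the number of pairs $(n,r)$ with $n\ge2$, $1\le r\le x$ and $h_n^{(r)}\in\mathbb Z$ equals
$$cx+O\left(x\exp\left(-\frac{\log x}{11\log\log x}\right)\right)$$
for a constant $c>0$. We also show that the integers $n$ with $h_n^{(r)}\in\mathbb Z$ for some $r$ have lower density at least $(1-\log2)/2$. For these $n$, the set of such $r$ has density
$$\exp\left(-(\kappa+o(1))\frac n{\log n}\right),\qquad\text{where }\ \kappa=\sum_{m=1}^\infty\frac1m\log\left(1+\frac1m\right).$$
All the results are unconditional.

2020 *Mathematics Subject Classification.* Primary 11B83; Secondary 11A07, 11B65, 11N05.

## 1. Introduction

For $n\ge0$ let $H_n=\sum_{0<k\le n}1/k$. The hyperharmonic numbers of Conway and Guy [CG] are given by
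$$h_n^{(1)}=H_n\quad\text{and}\quad h_n^{(r)}=\sum_{k=1}^nh_k^{(r-1)}\quad(r=2,3,\ldots).$$
Put
$$Q_n(X)=X(X+1)\cdots(X+n-1),\qquad P_n(X)=\frac{Q_n(X)}{n!},\qquad h_n(X)=P_n'(X).$$
The closed form in [CG] then reads
$$h_n^{(r)}=\binom{n+r-1}n(H_{n+r-1}-H_{r-1})=h_n(r).\tag{1.1}$$
Throughout, $p$ denotes a prime, $\mathbb Z_p$ the ring of $p$-adic integers, $\nu_p$ the $p$-adic valuation, and $\{\cdot\}$ the fractional part.

It is classical that $H_n\notin\mathbb Z$ for $n\ge2$. I. Mező [M] conjectured that the same holds for every $h_n^{(r)}$ with $n\ge2$. H. Göral and D. C. Sertbaş [GS1] confirmed this when $n$ is even or a prime power, and for almost all pairs $(n,r)$. E. Alkan, Göral and Sertbaş [AGS] showed that the number of exceptions with $n,r\le x$ is $O_A(x^{80/59}/\log^Ax)$ for every $A>0$. Sertbaş [Se] then disproved the conjecture by finding infinitely many exceptions with $n=33$. In [GS2] the upper bound was lowered further by means of sums over gaps between primes. To our knowledge, the order of magnitude of the number of exceptions has remained open.

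We begin by showing that $r$ must be much larger than $n$ in any exception.

**Theorem 1.1.** *Let $\varepsilon>0$. If $n$ is sufficiently large in terms of $\varepsilon$, then*
$$h_n^{(r)}\notin\mathbb Z\quad\text{for all }\ 1\le r\le\exp\big((\log n)^{3/2-\varepsilon}\big).\tag{1.2}$$

*Remark* 1.1. The method of [GS1], which uses primes in short intervals, reaches a range of the shape $r\ll n^{1.475}$. We use exponential sums over primes, as A. Granville and O. Ramaré [GR] did for prime factors of binomial coefficients.

For $n\ge2$ define
$$R_n=\{r\ge1:\ h_n^{(r)}\in\mathbb Z\}.$$
This set is periodic (see Lemma 2.1), so it has a natural density $\delta(n)$. We call $n$ *admissible* if $R_n\ne\emptyset$, or equivalently if $\delta(n)>0$.

Our main theorem solves the counting problem.

**Theorem 1.2.** *Let $N(x)$ be the number of pairs $(n,r)$ with $n\ge2$, $1\le r\le x$ and $h_n^{(r)}\in\mathbb Z$. The series $c=\sum_{n\ge2}\delta(n)$ converges to a positive number, and as $x\to\infty$ we have*
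$$N(x)=cx+O\left(x\exp\left(-\frac{\log x}{11\log\log x}\right)\right).\tag{1.3}$$

*Remark* 1.2. For large $x$, every pair counted by $N(x)$ has $n\le x$ by Theorem 1.1. Also $h_1^{(r)}=1$ for all $r$. So for integers $x$, the number of pairs in $[1,x]^2$ with $h_n^{(r)}\notin\mathbb Z$, which is the function studied in [GS1], [AGS] and [GS2], equals $x^2-(1+c)x$ up to the error term in (1.3).

**Corollary 1.1.** *The set of $r$ such that $h_n^{(r)}\in\mathbb Z$ for some $n\ge2$ has a natural density, which lies strictly between $0$ and $1$.*

The values $\delta(33)$ and $\delta(39)$ were computed in [GS2]. The next theorem describes all the nonzero terms of the series for $c$.

**Theorem 1.3.** *As $n\to\infty$ through admissible integers,*
$$\log\delta(n)\sim-\kappa\frac n{\log n},\qquad\text{where }\ \kappa=\sum_{m=1}^\infty\frac1m\log\left(1+\frac1m\right)=1.2577\ldots.\tag{1.4}$$

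It remains to ask which $n$ are admissible. Say that $n$ is *$p$-admissible* if $h_n^{(r)}\in\mathbb Z_p$ for some $r\ge1$.

**Theorem 1.4.** *An integer $n\ge2$ is admissible if and only if it is $p$-admissible for every prime $p\mid n$. Moreover, for an odd prime $p\mid n$ the following statements hold.*

(i) *If $p>\sqrt n$, then $n$ is $p$-admissible if and only if $Q_{n/p}'(X)$ has a root modulo $p$.*

(ii) *If $n=2m+1$ and $\nu_p\big(\binom{2m}m\big)\ge\nu_p(n)$, then $n$ is $p$-admissible.*

(iii) *If the leading digit of $n$ in base $p$ is an even number $2u$, and*
$$S(u):=\sum_{i=1}^u\frac1{(2i-1)^2}\not\equiv0\pmod p,\tag{1.5}$$
*then $n$ is $p$-admissible.*

**Corollary 1.2.** *Let $q>3$ be a prime. Then $3q$ is admissible if and only if $q\equiv\pm1\pmod{12}$.*

*Remark* 1.3. The cases $q=11$ and $q=13$ give the known values $33$ and $39$. In [GS2], further admissible integers were obtained under an unproved hypothesis on prime powers with restricted digits.

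Parts (ii) and (iii) of Theorem 1.4 both come from pairing the terms of a reciprocal sum by reflection. Together they show that Mező's conjecture fails for a positive proportion of all $n$.

**Theorem 1.5.** *Among the odd integers $n\le x$ having no prime factor greater than $\sqrt n$, all but $o(x)$ are admissible. Consequently,*
$$\liminf_{x\to\infty}\frac{|\{n\le x:\ n\text{ is admissible}\}|}x\ge\frac{1-\log2}2=0.153\ldots.\tag{1.6}$$

*Remark* 1.4. No even integer is admissible [GS1], so the upper density is at most $1/2$. We do not know whether the admissible integers have a density.

Section 2 contains the proofs of Theorems 1.1–1.2 and Corollary 1.1. We prove Theorem 1.3 in Section 3, and the results on admissible integers in Section 4.

## 2. Proofs of Theorems 1.1–1.2 and Corollary 1.1

**Lemma 2.1.** *Let $p^L\le n<p^{L+1}$ and $a\in\mathbb Z_p$. Then $h_n(a+b)-h_n(a)\in\mathbb Z_p$ for all $b\in p^{2L}\mathbb Z_p$. If $p>n$, then $h_n(a)\in\mathbb Z_p$.*

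*Proof.* Each $P_m$ is a binomial coefficient polynomial, so it maps $\mathbb Z_p$ into itself. From $\sum_{m\ge0}P_m(X)w^m=(1-w)^{-X}$ we get
$$h_n(X)=\sum_{k=1}^n\frac{P_{n-k}(X)}k\quad\text{and}\quad P_m(a+b)=\sum_{i=0}^mP_{m-i}(a)P_i(b).\tag{2.1}$$
The first identity gives the last assertion of the lemma. For $1\le i\le n$ we have
$$P_i(b)=\frac biP_{i-1}(b+1)\in p^L\mathbb Z_p.$$
Hence $P_m(a+b)\equiv P_m(a)\pmod{p^L}$ for all $m\le n$. Since $\nu_p(k)\le L$ for $k\le n$, the first assertion also follows from (2.1). ∎

For $p\le n$, let $\delta_p(n)$ be the proportion of classes $a$ modulo $p^{2L}$ with $h_n(a)\in\mathbb Z_p$. Put $d_n=\operatorname{lcm}(1,\ldots,n)$. By Lemma 2.1 and the Chinese remainder theorem, $R_n$ has period $d_n^2$ and
$$\delta(n)=\prod_{p\le n}\delta_p(n).\tag{2.2}$$
Moreover, $n$ is $p$-admissible if and only if $h_n(a)\in\mathbb Z_p$ for some $a\in\mathbb Z_p$. In that case
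$$\delta_p(n)\ge p^{-2L}\ge n^{-2}.\tag{2.3}$$

**Lemma 2.2.** *Let $\sqrt n<p\le n$ and $m=\lfloor n/p\rfloor$. Write $r=pa-b$ with $a,b\in\mathbb Z$ and $0\le b<p$. Then $h_n(r)\in\mathbb Z_p$ if and only if $b<n-mp$ or $Q_m'(a)\equiv0\pmod p$.*

*Proof.* The multiples of $p$ among $r,\ldots,r+n-1$ are $pa,\ldots,p(a+t-1)$, where $t=m+1$ if $b<n-mp$ and $t=m$ otherwise. Thus
$$Q_n(r+Y)=U(Y)\,p^tQ_t(a+Y/p)$$
with $U\in\mathbb Z[Y]$ and $p\nmid U(0)$. Differentiating at $Y=0$ gives
$$n!\,h_n(r)=p^tU'(0)Q_t(a)+p^{t-1}U(0)Q_t'(a).$$
As $\nu_p(n!)=m$, the result follows. ∎

Since $m<p$, the polynomial $Q_m'$ has degree $m-1$ modulo $p$. Therefore
$$\left\{\frac np\right\}\le\delta_p(n)\le\left\{\frac np\right\}+\frac mp\qquad(\sqrt n<p\le n).\tag{2.4}$$
If $n/2<p\le n$, then $p>\sqrt n$, $m=1$ and $Q_1'=1$. For such $p$,
$$h_n(r)\in\mathbb Z_p\iff\left\{-\frac rp\right\}<\frac{n-p}p\iff[r,r+n-1]\text{ contains two multiples of }p.\tag{2.5}$$
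This obstruction also underlies the estimates in [GS1] and [AGS].

We need the following special case of [MRSTT, Proposition 1.13(i)], which rests on Vinogradov's method. Here $e(t)=e^{2\pi it}$.

**Lemma 2.3.** *Let $\varepsilon>0$, $P\ge2$ and $4\le r\le\exp((\log P)^{3/2-\varepsilon})$. For every interval $I\subseteq[P,2P]$,*
$$\sum_{p\in I}e\left(\frac rp\right)=\int_Ie\left(\frac rt\right)\frac{dt}{\log t}+O_\varepsilon\left(\frac P{\log^2P}\right).$$

*Proof of Theorem 1.1.* Suppose that $n$ is large, that $r$ lies in the range in (1.2), and that $h_n(r)\in\mathbb Z$.

We first show that $r=O(n)$, and for this we may assume $r\ge4$. By (2.5), we have $\{-r/p\}<1/4$ for every $p\in(4n/5,n]$. The corresponding numbers $e(r/p)$ thus lie in one quadrant. By the prime number theorem,
$$\bigg|\sum_{4n/5<p\le n}e\left(\frac rp\right)\bigg|\ge\frac{\pi(n)-\pi(4n/5)}{\sqrt2}\ge\frac n{8\log n}.$$
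On the other hand, $t^2/\log t$ is increasing on $[4n/5,n]$, so integration by parts gives
$$\int_{4n/5}^ne\left(\frac rt\right)\frac{dt}{\log t}\ll\frac{n^2}{r\log n}.$$
Lemma 2.3, applied with $P=4n/5$ and with $\varepsilon/2$ in place of $\varepsilon$, now yields $r=O(n)$.

Put $s=r+n$ and $j=\lceil10s/(9n)\rceil$. Then $j\ge2$, $j=O(1)$ and $s/j\le9n/10$. If $j=2$, then $s/j>n/2$. If $j\ge3$, then
$$\frac sj>\frac{9n}{10}\cdot\frac{j-1}j\ge\frac{3n}5.$$
Since $j$ is bounded, the prime number theorem provides a prime $p$ with
$$\frac sj\le p\le\frac sj+\frac n{10j}.$$
It satisfies $n/2<p\le n$ and $jp>r+n-1$. We also have $(j-2)p<r$. This is trivial for $j=2$, and for $j\ge3$ it follows from
$$(j-2)p\le s-\frac{2s}j+\frac n{10}<s-\frac{11n}{10}.$$
So $[r,r+n-1]$ contains at most one multiple of $p$, which contradicts (2.5). ∎

*Proof of Theorem 1.2.* By (2.5) and the prime number theorem, for large $n$ we have
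$$\delta(n)\le\beta(n):=\prod_{n/2<p\le n}\frac{n-p}p\le3^{-(\pi(n)-\pi(3n/4))}\le\exp\left(-\frac n{4\log n}\right).\tag{2.6}$$
Hence the series for $c$ converges. Its sum is positive because $33$ is admissible, by [Se] or by Corollary 1.2, whose proof does not use the present theorem.

Let $x$ be large. Write
$$N_n(x)=|R_n\cap[1,x]|,\qquad y=\frac25\log x,\qquad z=\exp\big((\log x)^{3/4}\big),\qquad\Lambda=\frac{\log x}{\log\log x}.$$
Theorem 1.1 with $\varepsilon=1/6$ shows that $N_n(x)=0$ for $n>z$.

Suppose that $p_1,\ldots,p_k$ are distinct primes in $(n/2,n]$ and that $n^k\le x$. By (2.5), the set $R_n$ lies in $\prod_i(n-p_i)$ classes modulo $p_1\cdots p_k$, and this modulus is at most $x$. Therefore
$$N_n(x)\le2x\prod_{i=1}^k\frac{n-p_i}{p_i}.\tag{2.7}$$
We distinguish three ranges of $n$.

*Case* 1. $2\le n\le y$.

By periodicity, $|N_n(x)-\delta(n)x|\le d_n^2$. Since $\log d_n\sim n$, these errors add up to at most $x^{4/5+o(1)}$. By (2.6),
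$$\sum_{n>y}\delta(n)\le y^2\exp\left(-\frac y{4\log y}\right)+\sum_{n>y^2}e^{-\sqrt n}\le e^{-(1/10+o(1))\Lambda}.$$
Thus
$$\sum_{2\le n\le y}N_n(x)=cx+O\big(xe^{-\Lambda/11}\big).$$

*Case* 2. $y<n\le\log^2x$.

Take $k=\lfloor\Lambda/11\rfloor$, so that $n^k\le x^{2/11}$. The interval $(3n/4,n]$ contains at least $(1/10+o(1))\Lambda\ge k$ primes, and each of them has $(n-p)/p<1/3$. By (2.7), this range contributes at most
$$2x\,3^{-k}\log^2x\ll xe^{-\Lambda/11},$$
because $\log3>1$.

*Case* 3. $\log^2x<n\le z$.

Take $k=\lfloor\log x/\log n\rfloor$. Then $x/n<n^k\le x$ and $k\le\sqrt n$. Ingham [I] proved that $\pi(t+t^\theta)-\pi(t)\sim t^\theta/\log t$ for fixed $\theta\in(5/8,1)$. So there are at least $k$ primes in $(n-n^{2/3},n]$, and each of them has $(n-p)/p\le n^{-1/4}$. By (2.7),
$$N_n(x)\le2xn^{-k/4}\le2x^{3/4}n^{1/4}.$$
This range contributes at most $2x^{3/4}z^{5/4}\ll x^{4/5}$.

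Adding the three contributions, we obtain (1.3). ∎

*Proof of Corollary 1.1.* Let $R=\bigcup_{n\ge2}R_n$. The set $\bigcup_{2\le n\le M}R_n$ is periodic; denote its density by $\rho_M$. By Theorem 1.2, the rest of $R$ has upper density at most
$$\lim_{x\to\infty}\frac1x\bigg(N(x)-\sum_{2\le n\le M}N_n(x)\bigg)=\sum_{n>M}\delta(n),$$
which tends to $0$ as $M\to\infty$. So $R$ has density $\rho=\lim_M\rho_M\ge\delta(33)>0$.

By (2.6), we may choose a prime $q$ with $\sum_{n\ge2q}\beta(n)<1/2$. Put $D=\prod_{p\le q}p$ and consider the class $r\equiv1\pmod D$.

If $2\le n<2q$, then $(n/2,n]$ contains a prime $p\le q$: use Bertrand's postulate when $n\le q$, and take $p=q$ otherwise. For this prime, $\{-r/p\}=(p-1)/p\ge(n-p)/p$. Hence $R_n$ misses the class by (2.5).

If $n\ge2q$, then no prime in $(n/2,n]$ divides $D$. So $R_n$ has relative density at most $\beta(n)$ in the class.

It follows that $\rho_M\le1-1/(2D)$ for every $M$, and hence $\rho<1$. ∎

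## 3. Proof of Theorem 1.3

For $0<u\le1$ put $f(u)=-\log\{1/u\}\in(0,\infty]$. Substituting $1/u=m+t$ and integrating by parts, we find that
$$\int_0^1f(u)\,du=\sum_{m=1}^\infty\int_0^1\frac{-\log t}{(m+t)^2}\,dt=\sum_{m=1}^\infty\int_0^1\frac{dt}{m(m+t)}=\kappa.$$
For fixed $A>0$, the function $f_A=\min(f,A)$ is bounded and Riemann integrable. So for fixed $\alpha\in[0,1)$ the prime number theorem gives
$$\sum_{\alpha n<p\le n}f_A\left(\frac pn\right)=\left(\int_\alpha^1f_A(u)\,du+o(1)\right)\frac n{\log n}.\tag{3.1}$$

Let $n$ be large and admissible, and fix $\alpha\in(0,1)$. For $\alpha n<p\le n$, (2.4) gives $\delta_p(n)\le\{n/p\}+1/(\alpha^2n)$. Hence
$$-\log\delta_p(n)\ge f_A\left(\frac pn\right)-\frac{e^A}{\alpha^2n}.$$
The other factors in (2.2) are at most $1$. Applying (3.1) and then letting $\alpha\to0$ and $A\to\infty$, we get
$$-\log\delta(n)\ge(\kappa+o(1))\frac n{\log n}.\tag{3.2}$$

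For the reverse inequality, put $w=n/\log^3n$. By (2.3), the primes $p\le w$ contribute at most $2w\log n=o(n/\log n)$ to $-\log\delta(n)$. For $w<p\le n$, (2.3) and (2.4) give
$$-\log\delta_p(n)\le\min\big(f(p/n),\,2\log n\big).$$
Let $E(\eta)$ be the number of primes $p\in(w,n]$ with $\{n/p\}<\eta$. Then
$$\sum_{w<p\le n}\big(-\log\delta_p(n)\big)\le\sum_{p\le n}f_A\left(\frac pn\right)+\int_A^{2\log n}E(e^{-s})\,ds.\tag{3.3}$$

Suppose that $n^{-1/2}\le\eta\le1$. A prime counted by $E(\eta)$ lies in $(n/m-\eta n/m^2,\,n/m]$ for some $1\le m\le\log^3n$. This interval has length at least $n^{1/3}$. By the Brun–Titchmarsh inequality, an interval of length $Y\ge2$ contains $O(Y/\log Y)$ primes. Summing over $m$ gives $E(\eta)\ll\eta n/\log n$. Since $E$ is nondecreasing,
$$E(\eta)\ll\big(\eta+n^{-1/2}\big)\frac n{\log n}\qquad\text{for all }0<\eta\le1.$$
So the integral in (3.3) is $O(e^{-A}n/\log n+\sqrt n)$. Using (3.1) with $\alpha=0$, we conclude that
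$$-\log\delta(n)\le\big(\kappa+O(e^{-A})+o(1)\big)\frac n{\log n}.$$
As $A$ is arbitrary, this and (3.2) prove (1.4). ∎

## 4. Proofs of Theorems 1.4–1.5 and Corollary 1.2

*Proof of Theorem 1.4.* Recall that $n$ is $p$-admissible as soon as $h_n(a)\in\mathbb Z_p$ for some $a\in\mathbb Z_p$. Since $h_n(0)=1/n$, this holds for every $p\nmid n$. The first assertion therefore follows from (2.2).

(i) Apply Lemma 2.2 with $m=n/p$. The alternative $b<n-mp=0$ cannot occur.

(ii) Take $a=\frac12-m\in\mathbb Z_p$. The numbers $a,a+1,\ldots,a+2m$ are
$$\pm\frac12,\ \pm\frac32,\ \ldots,\ \pm\frac{2m-1}2\quad\text{and}\quad\frac n2.$$
Their reciprocals cancel in pairs, apart from the last one. Hence
$$h_n(a)=\frac2nP_n(a)=\frac{(-1)^m}{n!}\left(\frac{(2m)!}{4^mm!}\right)^2=\frac{\binom{2m}m}{(2m+1)(-16)^m}.\tag{4.1}$$
This lies in $\mathbb Z_p$ by hypothesis.

(iii) Let $p^L\le n<p^{L+1}$, so that $2u=\lfloor n/p^L\rfloor<p$. We have
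$$P_n\big(p^L(X-1)+1\big)=\prod_{i=1}^n\left(1+\frac{p^L(X-1)}i\right).$$
The factors with $p^L\mid i$ have product $P_{2u}(X)\in\mathbb Z_p[X]$. Every other factor lies in $1+p\mathbb Z_p[X]$. By differentiation, the polynomial $F(X)=p^Lh_n(p^L(X-1)+1)$ belongs to $\mathbb Z_p[X]$ and satisfies
$$F(X)\equiv h_{2u}(X)\pmod{p\mathbb Z_p[X]}.\tag{4.2}$$

Put $a=\frac12-u$. Then $P_{2u}(a)$ is a $p$-adic unit, and
$$P_{2u}(a+Y)=P_{2u}(a)\prod_{i=1}^u\left(1-\frac{4Y^2}{(2i-1)^2}\right).$$
Thus $h_{2u}(a)=0$ and $h_{2u}'(a)=-8P_{2u}(a)S(u)$. By (1.5) and (4.2), $a$ is a simple root of $F$ modulo $p$. Hensel's lemma gives a zero of $F$ in $\mathbb Z_p$. So $h_n$ has a zero in $\mathbb Z_p$, and $n$ is $p$-admissible. ∎

For odd $n=2m+1$, Legendre's formula gives
$$\nu_p\left(\binom{2m}m\right)=\left|\left\{i\ge1:\ \left\lfloor\frac{n-1}{p^i}\right\rfloor\text{ is odd}\right\}\right|.\tag{4.3}$$
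This allows us to combine parts (ii) and (iii).

**Lemma 4.1.** *Let $n$ be odd, with $\nu_p(n)=1$ and $p^2\le n$. If $n$ is not $p$-admissible, then its leading digit in base $p$ is an even number $2u$ with $S(u)\equiv0\pmod p$.*

*Proof.* Let $p^L\le n<p^{L+1}$. Since $L\ge2$, we have $p^L\nmid n$, so the leading digit of $n$ equals $\lfloor(n-1)/p^L\rfloor$. If it were odd, then (4.3) and Theorem 1.4(ii) would make $n$ $p$-admissible. So it is even, and Theorem 1.4(iii) gives the rest. ∎

*Proof of Corollary 1.2.* The only possible even leading digit in base $3$ is $2$, and $S(1)=1$. Hence $3q$ is $3$-admissible by Lemma 4.1. By Theorem 1.4(i), it is $q$-admissible if and only if
$$Q_3'(X)=3(X+1)^2-1$$
has a root modulo $q$. This means that $3$ is a quadratic residue modulo $q$, that is, $q\equiv\pm1\pmod{12}$. ∎

The next lemma uses the argument on gaps between zeros which C. Sanna [Sa] applied to harmonic numbers.

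**Lemma 4.2.** *Let $p$ be odd and $T\ge1$. At most $3T^{2/3}$ integers $u$ with $1\le u\le\min(T,(p-1)/2)$ satisfy $S(u)\equiv0\pmod p$.*

*Proof.* If $u$ and $u+d$ are two such integers with $d\ge1$, then $u$ is a zero of
$$\sum_{j=1}^d\frac1{(2X+2j-1)^2}\in\mathbb F_p(X).$$
This function has $d$ distinct poles, so it is nonzero. Its numerator has degree at most $2d-2$.

Now list the integers in question in increasing order. The number of gaps of length at most $T^{1/3}$ is at most $\sum_{d\le T^{1/3}}(2d-2)\le T^{2/3}$. There are at most $T^{2/3}$ longer gaps. So the list has at most $2T^{2/3}+1$ members. ∎

*Proof of Theorem 1.5.* Fix an integer $K\ge4$ and let $x\to\infty$. Suppose that $3\le n\le x$ is odd, has no prime factor greater than $\sqrt n$, and is not admissible. By Theorem 1.4, it fails to be $p$-admissible for some odd prime $p\mid n$ with $p\le\sqrt n$. We count such $n$ according to the size of $p$.

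*Case* 1. $p\le x^{1/K}$.

Here we count digits, as in C. Pomerance's work [P] on divisors of central binomial coefficients. Let $k=\nu_p(n)$. For each $p$, at most $\sqrt x$ integers $n\le x$ have $p^k>\sqrt x$. This accounts for at most $x^{3/4}$ integers in all, so we may assume that $p^k\le\sqrt x$.

Write $n=p^k(w+1)$. Then $\lfloor(n-1)/p^{k+i}\rfloor=\lfloor w/p^i\rfloor$ for all $i\ge0$. By (4.3) and Theorem 1.4(ii), at most $k-1$ of these numbers are odd. The $i$th digit of $w$ in base $p$ is $\lfloor w/p^i\rfloor-p\lfloor w/p^{i+1}\rfloor$. So $w$ has at most $2(k-1)$ odd digits.

Put $J=\lfloor\log x/(2\log p)\rfloor$, and let $\sigma(w)$ be the number of odd digits among the last $J$ digits of $w$, counting leading zeros as digits. Over any $p^J$ consecutive values of $w$, the mean of $(2/3)^{\sigma(w)}$ is
$$\left(1-\frac{p-1}{6p}\right)^J\le\left(\frac89\right)^J.$$
Since $p^J\le x/p^k$, the number of possible $w$ is at most
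$$\frac{2x}{p^k}\left(\frac94\right)^{k-1}\left(\frac89\right)^J.$$
The sum of this over $k\ge1$ is at most $8x(8/9)^J/p$. Also $(8/9)^J\ll1/(J+1)\ll\log p/\log x$. By Mertens' estimate, the number of $n$ in Case 1 is
$$\ll x^{3/4}+\frac x{\log x}\sum_{p\le x^{1/K}}\frac{\log p}p=\frac xK+o(x),$$
with an absolute implied constant.

*Case* 2. $x^{1/K}<p\le\sqrt n$.

Only $O(x^{1-1/K})$ integers $n\le x$ are divisible by the square of such a prime. So we may assume that $\nu_p(n)=1$.

Let $p^L\le n<p^{L+1}$, so that $2\le L<K$. The leading digit of $n$ is at most $T=\min(p-1,x/p^L)$. By Lemmas 4.1 and 4.2, it takes at most $3T^{2/3}$ values. Each value corresponds to at most $p^{L-1}$ multiples of $p$. Thus, for given $p$ and $L$, the number of $n$ is at most
$$3T^{2/3}p^{L-1}\le\frac{3x}{pT^{1/3}}.\tag{4.4}$$

The pairs $(p,L)$ with $T\ge\log x$ contribute at most
$$\frac{3Kx}{(\log x)^{1/3}}\sum_{x^{1/K}<p\le\sqrt x}\frac1p=o(x).$$
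For the remaining pairs we have $x/\log x<p^L\le x$, because $p-1>\log x$. For each fixed $L$, Mertens' theorem shows that the sum of $1/p$ over such primes is $o(1)$. Since $T\ge1$, these pairs also contribute $o(x)$ by (4.4).

The two cases together give $O(x/K)+o(x)$ exceptions. As $K$ is arbitrary, the first assertion follows.

Finally, an odd integer $n\le x$ with a prime factor $p>\sqrt n$ has a unique representation $n=pm$ with $m$ odd and $m<p$. The number of these integers is
$$\sum_{p\le\sqrt x}O(p)+\sum_{\sqrt x<p\le x}\left(\frac x{2p}+O(1)\right)=\left(\frac{\log2}2+o(1)\right)x.$$
Subtracting this from $x/2$ gives (1.6). ∎
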